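# Asymptotic enumeration of sparse $j$-connected $k$-uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-uniform hypergraph is $j$-connected if any two $j$-sets of vertices are joined by a sequence of edges in which consecutive edges share at least $j$ vertices. For all fixed $1\le j<k$, we find an asymptotic formula for the number of $j$-connected $k$-uniform hypergraphs on $[N]$ with $x\binom Nj$ edges, where $x$ is bounded and is bounded away from its least possible value. Such formulae were previously available for $j=1$. The exponent has $j+1$ coefficients. We give the first two in closed form and a procedure for computing the others. We also obtain a complete asymptotic expansion for the probability that a sparse random hypergraph is $j$-connected.

## 1 Introduction

Bender, Canfield and McKay [2] determined the asymptotic number of connected graphs with given numbers of vertices and edges, and Pittel and Wormald [13] gave another proof using cores and forests. For $k$-uniform hypergraphs, Karoński and Łuczak [11] treated very small excess, and Behrisch, Coja-Oghlan and Kang [1] treated linear excess. Sato and Wormald [15] covered most of the intermediate range for $k=3$. Bollobás and Riordan [3, 4] completed the picture for every fixed $k$.

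These results concern vertex-connectedness, which is the case $j=1$ of $j$-connectedness. Much less is known for $j\ge2$. Cooley, Kang and Person [10] located the emergence of a giant $j$-component in a random hypergraph. Cooley, Kang and Koch found its size [9] and the threshold for $j$-connectedness [8], and the subcritical phase was studied in [7]. To our knowledge, even the exponential order of the number of sparse $j$-connected hypergraphs has not been determined for any $j\ge 2$.

The known methods meet a common obstacle. They view a connected hypergraph as the giant component of a larger one, or they build it from its core. When $j\ge 2$, the giant component and the core occupy irregular families of $j$-sets, so neither is an instance of the same counting problem.

In this paper we obtain a formula with relative error $o(1)$ for every $j$ and $k$, throughout the range of linear excess. We work with the ratios by which the count changes when a few $j$-sets are forbidden. They satisfy linear equations of Kirkwood–Salsburg type [14]. We show that positivity and symmetry determine the solution to all orders in $1/N$, without any contraction property.

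Recursions for ratios were used in asymptotic enumeration by Liebenau and Wormald [12]. Our passage from first order to all orders resembles the treatment of loop equations in random matrix theory [5]. We also use the martingale proof of the Choquet–Deny theorem [6], and smoothing as in [3].

## 2 Main result

Fix integers $1\le j<k$. An *edge* is a $k$-subset of $[N]$, a *face* is a $j$-subset, and $V$ is the set of faces. We often identify an edge with the set of its faces. Put
$$r=\binom kj,\quad h=k-j,\quad n=\binom Nj,\quad D=\binom{N-j}{h},\quad K=\binom Nk=\frac{nD}{r}.$$
A *hypergraph on* $T\subseteq V$ is a set of edges all of whose faces lie in $T$. Its *components* are the classes of the equivalence relation on $T$ generated by lying in a common edge. A hypergraph on $V$ is *$j$-connected* if it has one component. Let $C(N,M)$ be the number of these with $M$ edges. It is zero unless $(r-1)M\ge n-1$.

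For $x>1/(r-1)$, let $\lambda>0$ solve
$$\frac\lambda2\Big(\coth\frac\lambda2+\coth\frac{(r-1)\lambda}2\Big)=rx. \tag{1}$$
The left side has positive derivative and range $(r/(r-1),\infty)$. Define
$$t=\frac1{e^\lambda-1},\qquad \psi_i=(1+t)^i-t^i,\qquad c=\frac{\lambda}{\psi_{r-1}},$$
$$\mu=hct^{r-1},\qquad \nu=hct(1+t)\psi_{r-2},\qquad \sigma^2=x-\frac{t(1+t)\lambda^2}{1+(r-1)ct(1+t)\psi_{r-2}}.$$

**Theorem 2.1.** There are smooth functions $a_0,\dots,a_j$ such that, uniformly for $x=M/n$ in any compact subset of $(1/(r-1),\infty)$,
$$C(N,M)\sim\frac{D^M}{\sqrt{2\pi\sigma^2n}}\exp\Big(n\sum_{i=0}^j\frac{a_i(x)}{N^i}\Big).$$
The first two are
$$a_0=t\ln t-(1+t)\ln(1+t)+x-x\ln c,$$
$$\begin{aligned}a_1={}&j\Big(\ln\frac{1-\mu}{\sqrt{1+\nu}}+\mu+\frac{\mu^2}2+\frac\nu2-\frac{\nu^2}4\Big)\\&+\frac{h^2c^2}2\Big(t(1+t)\psi_{r-1}^2-\frac{\psi_r^2-\mathbf 1_{h>1}\,\psi_{2r-j-1}}{j+1}\Big).\end{aligned} \tag{2}$$

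Section 8.2 shows how to compute the remaining coefficients, although we do not give closed forms for them. The ranges $x\to1/(r-1)$ and $x\to\infty$ are not treated here.

**Theorem 2.2.** Choose each edge independently with probability $p=c/(D+c)$. There are smooth functions $F_0,F_1,\dots$ such that, for each fixed $m$ and uniformly for $c$ in any compact subset of $(0,\infty)$, the probability of being $j$-connected is
$$(1-p)^K\exp\Big(n\sum_{i=0}^m\frac{F_i(c)}{N^i}+O(N^{j-m-1})\Big).$$
With $x$ and $c$ related as above, $F_0=a_0+x\ln c$ and $F_1=a_1$.

## 3 Relation to a known formula

Let $j=1$ and $r=k\ge3$. The quadratic terms in (2) cancel. On dividing by $\binom KM$, Theorem 2.1 shows that the proportion of connected hypergraphs is asymptotic to
$$(1-\mu)e^{\mu+\nu/2}\sqrt{\frac{x}{\sigma^2(1+\nu)}}\;\psi_r^M\Big(\frac{t^t}{(1+t)^{1+t}}\Big)^n. \tag{3}$$
This is the formula of [1]. In the form given in [4, Section 1.1], its prefactor is $ae^g/\sqrt b$. Substituting $\xi=e^{-\lambda}$ in the definitions there gives
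$$a=(1-\xi^r)(1-\mu),\qquad b=(1-\xi^r)^2\sigma^2(1+\nu)/x,\qquad g=\mu+\nu/2.$$

For $j\ge2$, the last two factors of (3) still give the exponential order, but they do not give the order of magnitude. For example, when $(k,j)=(3,2)$ the proportion differs from their product by the factor $\exp\big((a_1+3x^2/2)N/2+O(1)\big)$. The quantity $a_1+3x^2/2$ tends to $17/8-\ln6>0$ as $x\to1/2$.

## 4 Basic definitions and results for hypergraphs

From now on $c$ and $y$ are free parameters. They range over a fixed finite union $\Pi$ of compact rectangles in $([0,\infty)\times[0,1])\setminus\{(0,1)\}$. All estimates are uniform on $\Pi$, and $C$ denotes a constant that may change from line to line. Put
$$w=c/D,\qquad L=\lceil\ln^2N\rceil,\qquad \varphi(s)=y^s\exp\big(-(s-L)_+/L^2\big).$$
A quantity is *negligible* if it is $e^{-\Omega(L)}$. A component is *large* if it has more than $2L^3$ faces, in which case $\varphi\le e^{-L}$ at its size. The function $\varphi$ is nonincreasing and submultiplicative, and
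$$\varphi(1+s_1+\dots+s_a)=y\varphi(s_1)\cdots\varphi(s_a)\,e^{-O((a+1)/L)}. \tag{4}$$

For a hypergraph $G$, let $\omega(G)$ be the product of $1-\varphi(|A|)$ over its components $A$. Adding an edge cannot decrease $\omega$. For $S\subseteq V$, let
$$Z(S)=\sum_{G\text{ on }V\setminus S}w^{|G|}\omega(G).$$
When $y=1$, hypergraphs with a component of at most $L$ faces have weight zero. For $P\subseteq V\setminus S$, define $Z^*(S;P)$ in the same way, but with factor $1$ for each component meeting $P$.

A *marking of $P$* is a pair $(T,G_0)$, possibly empty, where $G_0$ is a hypergraph on $T$ whose components all meet $P$. Writing $1=\varphi+(1-\varphi)$ gives
$$Z^*(S;P)=\sum_{(T,G_0):\,T\cap S=\emptyset}w^{|G_0|}\prod_{A}\varphi(|A|)\;Z(S\cup T), \tag{5}$$
where $A$ ranges over the components of $G_0$. Let $Z(S;P)$ be the part of this sum from markings with exactly $|P|$ components.

A *cluster at a face $v$* is a triple $(F,T,G_0)$. Here $F$ is a set of edges containing $v$, we have $v\in T$, and $(T-v,G_0)$ is a marking of the set $W=W(F)$ of faces of $F$ other than $v$. The cluster has $b=|F|+|G_0|$ edges, and $|T|\le1+(r-1)b$. Deleting the edges at $v\notin S$ gives
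$$Z(S)=\sum w^b\Big(\prod_A\varphi(|A|)-\mathbf 1_{W\subseteq T}\,\varphi(|T|)\Big)Z(S\cup T). \tag{6}$$
The sum is over clusters at $v$ that use no face of $S$, and all its terms are nonnegative.

Note that a face other than $v$ lies in at most $hD/(N-j)$ of the $D$ edges at $v$.

**Lemma 4.1.** There is a constant $K_0$ such that the following hold for large $N$, $|S|\le3\sqrt N$, $v\notin S$ and $P\subseteq V\setminus S$.

(a) $0<Z(S+v)\le K_0Z(S)$.

(b) $Z^*(S;P)\le K_0^{|P|}Z(S)$.

(c) Markings with a large component contribute at most $|P|e^{-L}K_0^{|P|}Z(S)$ to (5).

(d) If $|S|\le2\sqrt N$, markings with two faces of $P$ in one component contribute $O(|P|^2K_0^{|P|}L^3/N)\,Z(S)$.

*Proof.* If $y$ is bounded away from $1$, every factor $1-\varphi$ is bounded below, and (a) and (b) follow. Otherwise $c$ is bounded below. Positivity then follows by taking all available edges. Attaching $v$ by a single edge gives $Z(S)\ge(c/2)Z(S+v)$, proving (a).

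For (b), let $\varphi_P(A)$ be $\varphi(|A|)$ if $A\cap P=\emptyset$, and $0$ otherwise. Let $A_u$ denote the component of a face $u$. Then
$$Z^*(S;P+u)-Z^*(S;P)=\sum_Gw^{|G|}\varphi_P(A_u)\prod_{A\ne A_u}(1-\varphi_P(A)).$$
Terms with $A_u$ large total at most $Z^*(S;P)$. In any other term, there are at least $D/2$ ways to add an edge at $u$ whose other faces avoid $S\cup A_u$.

Suppose a hypergraph $G^+$ arises in this way by adding any one of $e_1,\dots,e_a$. Let $B_i$ be the set of faces cut off from $u$ by deleting $e_i$. These sets are disjoint and nonempty. In the term for $G^+-e_i$, the components inside $A_u(G^+)$ contribute at most the $i$th summand of
$$\sum_i(1-\varphi_P(B_i))\prod_{l\ne i}\varphi_P(B_l)\le1-\prod_l\varphi_P(B_l)\le1-\varphi_P(A_u(G^+)).$$
The remaining terms therefore total at most $(2/c)Z^*(S;P)$. Induction on $|P|$ proves (b).

For (c), fix a face of $P$ in the large component. Replacing the factor $\varphi$ of that component by $1$ gives a sum bounded by $Z^*(S;P)$.

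For (d), we may assume by (c) that $u,v\in P$ lie in a component $A$ that is not large. Delete $v$ and the set $F$ of edges at $v$, and let $A'$ be the resulting component of $u$. We have $\varphi(|A|)\le\varphi(|A'|)$. Fix $F$, $A'$ and the edges of $A'$. By (a) and (b), the sum over all other choices is at most $K_0^{|P|+r|F|+1}Z(S\cup A')$. Some edge of $F$ meets $A'$, so the sum of $(wK_0^r)^{|F|}$ over $F$ is $O(L^3/N)$. Finally, the sum over $A'$ is at most $Z^*(S;\{u\})\le K_0Z(S)$. ∎

## 5 Overview of proof

1. In Section 6 we expand the coefficients of (6) in powers of $1/N$. After normalisation, the leading term is an averaging operator.
2. In Section 7 we prove a stability estimate for that operator.
3. In Section 8.1 we find $Z(S+v)/Z(S)$ to first order, uniformly for $|S|\le\sqrt N$. We represent a limit of (6) by an exchangeable random family and use convexity to show that its conditional means are constant.
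4. In Sections 8.2 and 8.3 we combine these facts to expand $\ln Z(\emptyset)$ to all orders, and we compute two terms.
5. In Section 9 we show that $j$-connected hypergraphs account for almost all of $Z(\emptyset)$ when $y=1$. We then extract those with $M$ edges.

## 6 Counting clusters

Let $t=t(c,y)\ge0$ be the solution of $t(e^{c\psi_{r-1}}-y)=y$, where again $\psi_i=(1+t)^i-t^i$. The left side has positive derivative in $t$, so $t$ is unique and smooth. For $y=1$ it agrees with Section 2. Put $z=(1+t)e^{-c(1+t)^{r-1}}$. Then
$$t=yze^{ct^{r-1}},\qquad z\big(e^{c(1+t)^{r-1}}-ye^{ct^{r-1}}\big)=1. \tag{7}$$
If $t>0$, put $\ell=\ln(1+1/t)$. Since $c\psi_{r-1}\le\ell$, we have
$$(r-1)ct^{r-1}\le\frac{(r-1)\ell}{e^{(r-1)\ell}-1}<1. \tag{8}$$
Thus $t$ is the least solution of the first equation in (7). It is therefore the generating function of rooted $r$-uniform trees, with weight $yz$ per face and $c$ per edge.

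**Lemma 6.1.** There is $\delta>0$ such that, for $b\le\delta N$, both of the following sums are at most $Ce^{-\delta b}$:

(a) the sum of $w^b(yz)^{|T|}$ over connected hypergraphs $(T,G_0)$ with $v\in T$ and $b$ edges;

(b) the sum of $w^by^{|T|-1}z^{|T|}$ over clusters at $v$ with $b$ edges.

The bounds remain true if $c,y,z$ are each increased by at most $\delta$.

*Proof.* Explore a connected hypergraph from $v$, one face at a time. At each face, list the $i$ previously unlisted edges containing it, giving weight $1/i!$ to each order. There are at most $D$ choices for an edge with $r-1$ new faces. There are at most $C\delta D$ choices for an edge with fewer, since it contains another face already reached.

By (7), (8) and compactness, we can take $t'$ slightly larger than $t$, and then $\delta$ small, so that
$$yz\exp\big(e^\delta c\,(t'^{\,r-1}+C\delta(1+t')^{r-1})\big)\le t',$$
even after the permitted increases. Give each edge an extra weight $e^\delta$. Induction on the depth of the exploration tree bounds the total weight in (a), over all $b\le\delta N$, by $t'$. In a cluster, each face of $W$ starts at most one such exploration. The total in (b) is therefore at most $z\exp(e^\delta c(1+t')^{r-1})$. ∎

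We now allow vertices to range over $\mathbb N$. Fix a finite set $S$ of faces and a face $v\notin S$, and let $X$ be the set of their vertices. A *type* is a class of clusters at $v$ avoiding $S$, under permutations fixing $X$ pointwise. If it has $b$ edges and $a$ vertices outside $X$, its *deficiency* is $d=hb-a\ge0$.

The sum of $w^by^{|T|-1}(1-y\mathbf 1_{W\subseteq T})z^{|T|}$ over the copies of a type in $[N]$ equals
$$\kappa\,N^{-d}\prod_{l=0}^{a-1}\Big(1-\frac{|X|+l}N\Big)\prod_{l=j}^{k-1}\Big(1-\frac lN\Big)^{-b}, \tag{9}$$
where $\kappa\ge0$ does not depend on $N$. Apply Lemma 6.1 with $N$ replaced by a large constant multiple of $|X|+kb$. It shows that the types with given $b$ and $d$ have total $\kappa$ at most $Ce^{-\delta b/2}(C(|X|+b))^d$. Hence the absolute values of the coefficients of $N^{-i}$ in (9), summed over types with $b$ edges, total at most
$$Ce^{-\delta b/2}\big(C(1+|S|+b)\big)^{2i}. \tag{10}$$

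Call a function $g$ on finite sets of faces *symmetric* if it is invariant under permutations of $\mathbb N$. Define
$$\mathcal L_ig(S,v)=\sum_{\text{types}}\big(\text{coefficient of }N^{-i}\text{ in (9)}\big)\,g(S\cup T)-\mathbf 1_{i=0}\,g(S).$$
For a function of $S$, or of $(S,v)$, let $\|g\|_\varepsilon=\sup|g|e^{-\varepsilon|S|}$. By (10), for small $\varepsilon>0$,
$$\|\mathcal L_ig\|_{2\varepsilon}\le C_{i,\varepsilon}\|g\|_\varepsilon. \tag{11}$$
These operators are smooth in $(c,y)$, since the last sentence of Lemma 6.1 permits termwise differentiation.

In a type of deficiency zero, each edge of the exploration brings $h$ new vertices. By (7), these types have total $\kappa$ equal to $1$. They define a random set of faces $T_v$, and
$$\mathcal L_0g(S,v)=\mathbb E\,g(S\cup T_v)-g(S).$$
The size of $T_v$ has an exponential tail, every face of $T_v-v$ contains a new vertex, and $\mathbb P(T_v=\{v\})=z(e^c-y)>0$.

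## 7 Tools

Write $\nabla g(S,v)=g(S+v)-g(S)$.

**Lemma 7.1.** There are constants $\varepsilon_0,C>0$ such that $\|\nabla g\|_\varepsilon\le C\|\mathcal L_0g\|_\varepsilon$ whenever $0<\varepsilon\le\varepsilon_0$, $g$ is symmetric and $\|g\|_\varepsilon<\infty$. The same holds for functions on the supersets of a finite set $S_0$ that are invariant under permutations fixing the vertices of $S_0$.

*Proof.* Otherwise there are parameters converging in $\Pi$, numbers $\varepsilon_i\to0$ and functions $g_i$ with $\|\mathcal L_0g_i\|_{\varepsilon_i}=o(\|\nabla g_i\|_{\varepsilon_i})$. Choose $(S_i,v_i)$ attaining at least half of $\|\nabla g_i\|_{\varepsilon_i}$. Identify $v_i$ with $[j]$, and identify the vertices lying in neither $v_i$ nor a face of $S_i$ with $j+1,j+2,\dots$. For a finite set $H$ of faces on these vertices, put
$$f_i(H)=\frac{g_i(S_i\cup H)-g_i(S_i)}{\nabla g_i(S_i,v_i)}.$$
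Then $|\nabla f_i(H,u)|\le2e^{\varepsilon_i|H|}$. A subsequence converges pointwise to a function $f$ with $|\nabla f|\le2$, $f(\emptyset)=0$ and $f(\{[j]\})=1$. This function is invariant under permutations fixing $[j]$ pointwise. By dominated convergence,
$$f(H)=\mathbb Ef(H\cup T_v)\qquad(v\notin H), \tag{12}$$
where new vertices are chosen outside $[j]$.

Fix a face $u$, and put $\chi(H)=\nabla f(H,u)$ for $u\notin H$. This function is bounded and satisfies (12) for $v\ne u$. We claim that it is constant.

Fix $H$ and $v\notin H+u$, and let $X$ consist of $[j]$ and the vertices of $H+u+v$. Let $R$ be a finite set of faces, each with a vertex outside $X$. Take a copy of $R$ that fixes $X$ and otherwise uses new vertices. Let $R'$ be the union of independent sets $T_{v'}$ over the faces $v'$ of this copy, always using new vertices. With positive probability, $R'$ is just the copy of $R$.

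For independent repetitions $R'_1,R'_2,\dots$, equation (12) shows that $\chi((H+v)\cup R'_1\cup\dots\cup R'_l)$ is a bounded martingale in $l$. Its limit is invariant under finite permutations of the repetitions. The Hewitt–Savage law shows that the limit, and hence the martingale, is constant. Thus $\chi((H+v)\cup R)=\chi(H+v)$. Taking $R=T_v-v$ in (12) gives $\chi(H)=\chi(H+v)$, proving the claim.

It follows that $f(H)=\sum_{u\in H}f(\{u\})$, where $f(\{u\})$ depends only on $u\cap[j]$. Every $v\in T_u$ satisfies $v\cap[j]\subseteq u\cap[j]$, with equality for $v=u$. Since $\mathbb Ef(T_u)=0$, induction on $|u\cap[j]|$ gives $f(\{u\})=0$ for all $u$. This contradicts $f(\{[j]\})=1$. ∎

Adding one face at a time, we deduce that
$$\|g\|_\varepsilon\le C\varepsilon^{-1}\|\mathcal L_0g\|_\varepsilon\qquad\text{if }g(\emptyset)=0. \tag{13}$$

## 8 Counting hypergraphs without small components

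### 8.1 The ratios to first order

**Proposition 8.1.** Uniformly for $|S|\le\sqrt N$ and $v\notin S$, we have $Z(S+v)/Z(S)=z+o(1)$.

*Proof.* Take any sequence of instances with $N\to\infty$ and $(c,y)$ convergent. It suffices to prove the assertion along a subsequence. Identify $v$ with $[j]$, and the vertices unused by $S+v$ with $j+1,j+2,\dots$. Let $\mathcal V$ be the set of faces on these vertices other than $[j]$.

*The limiting equations.* By Lemma 4.1, we may assume that the limits
$$\Big\langle\prod_{u\in H}\zeta_u\prod_{u\in P}\tau_u\Big\rangle=\lim\frac{Z((S+v)\cup H;P)}{Z(S+v)}\in\big[0,K_0^{|H|+|P|}\big]$$
exist for all disjoint finite $H,P\subseteq\mathcal V$. Here $\zeta_u$ and $\tau_u$ are formal variables, and we extend $\langle\cdot\rangle$ linearly. This functional is invariant under permutations fixing $[j]$ pointwise.

Let $A_u$ and $B_u$ stand for $\prod_{f\in e-u}(1+\tau_f)$ and $\prod_{f\in e-u}\tau_f$. At each occurrence, $e$ is a different edge at $u$ whose other vertices are all new. For every monomial $\Phi$ not involving $u$, we claim that
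$$\langle\Phi\,\tau_u\rangle=y\langle\Phi\,\zeta_ue^{cB_u}\rangle,\qquad\langle\Phi\,(1+\tau_u)\rangle=\langle\Phi\,\zeta_ue^{cA_u}\rangle. \tag{14}$$

To prove this, delete $u$ and sum over the set $F$ of edges at $u$. By Lemma 4.1(b), the terms with $|F|=i$ total $O((cK_0^r)^i/i!)$, so we may take limits for each $i$ separately. Sets $F$ that reuse a vertex outside $u$ have total weight $o(1)$, and the others have total weight $c^i/i!+o(1)$. By Lemma 4.1(d), we may discard markings that have two of the specified faces in one component.

In the first identity, the component of $u$ has weight $\varphi$. By (4), this amounts to a factor $y$ and the requirement that every face of $W(F)$ be marked. In the second identity, the component of $u$ has weight $1$. By (5), an arbitrary subset of $W(F)$ is then marked. This proves (14).

The same argument at $v$, subtracting the first identity from the second, gives
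$$Z(S)/Z(S+v)\to\langle e^{cA_v}-ye^{cB_v}\rangle. \tag{15}$$

*A random family.* Choose $R>0$ with $Re^c\ge(R+1)y$. By (14),
$$\langle\Phi\,(R-\tau_u)\rangle=\big\langle\Phi\,\zeta_u\big(Re^{cA_u}-(R+1)ye^{cB_u}\big)\big\rangle.$$
The expression $A_u-1-B_u$ is a sum of monomials. After identifying monomials by symmetry, the series on the right therefore has nonnegative coefficients. Induction on $|Q|$ gives $\langle\Phi\prod_{u\in Q}(R-\tau_u)\rangle\ge0$ for every monomial $\Phi$ not involving $Q$.

By Kolmogorov's extension theorem, there are random variables $X_u\in\{0,R\}$, for $u\in\mathcal V$, with $\mathbb E\prod_{u\in P}X_u=\langle\prod_{u\in P}\tau_u\rangle$. Their law is invariant under permutations fixing $[j]$ pointwise.

Average $\prod_{f\in e-u}(1+X_f)$ and $\prod_{f\in e-u}X_f$ over the edges $e$ at $u$ whose other vertices lie in $[l]\setminus[j]$. By reverse martingale convergence, these averages have limits $\bar A_u$ and $\bar B_u$ as $l\to\infty$. Joint moments of the limits are computed using edges on new vertices, exactly as for $A_u$ and $B_u$. The limits are measurable with respect to the tail $\sigma$-field $\mathcal T$ of $(X_f)$, because a fixed face other than $u$ lies in a vanishing proportion of the edges.

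Apply the first identity of (14) to $\Phi e^{cA_u}$ and the second to $y\Phi e^{cB_u}$. The right sides agree. Hence
$$\mathbb E\big[\Phi X_ue^{c\bar A_u}\big]=y\,\mathbb E\big[\Phi(1+X_u)e^{c\bar B_u}\big]$$
for every monomial $\Phi$ in the variables other than $X_u$. It follows that
$$\mathbb E[X_u\mid X_f,\ f\ne u]=\theta_u,\qquad\text{where }\ \theta_u=\frac{y}{e^{c(\bar A_u-\bar B_u)}-y}. \tag{16}$$
Each $\theta_u$ is $\mathcal T$-measurable. Replacing one variable at a time gives
$$\mathbb E\Big[\prod_{u\in P}X_u\Bigm|\mathcal T\Big]=\prod_{u\in P}\theta_u. \tag{17}$$

*Uniqueness.* We show that $\theta_u=t$ almost surely. This is clear if $y=0$. Otherwise the $\theta_u$ are bounded above and away from zero. Put
$$\ell_u=\ln\frac{\theta_u+\frac12}{t+\frac12},\qquad\Psi_e=\prod_{u\in e}(1+\theta_u)-\prod_{u\in e}\theta_u,\qquad\Gamma(\theta)=\Big(\theta+\frac12\Big)\ln\frac{y(1+\theta)}\theta.$$
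As a polynomial in the variables $\theta_u+\frac12$, the function $\Psi_e$ has nonnegative coefficients. It is therefore convex in $(\ell_u)_{u\in e}$. The function $\Gamma$ is strictly decreasing, since
$$\Gamma(\theta)=\Big(\theta+\frac12\Big)\ln y+\sum_{i\ge0}\frac{(2\theta+1)^{-2i}}{2i+1}.$$
When all the $\ell_u$ vanish, $c\,\partial\Psi_e/\partial\ell_u=\Gamma(t)$. The gradient of a convex function is monotone, so
$$\sum_{u\in e}\ell_u\Big(c\frac{\partial\Psi_e}{\partial\ell_u}-\Gamma(\theta_u)\Big)\ge\sum_{u\in e}\ell_u\big(\Gamma(t)-\Gamma(\theta_u)\big)\ge0, \tag{18}$$
and equality throughout requires every $\ell_u$ to be zero.

We use induction on the proper subset $I=u\cap[j]$ of $[j]$. Take an edge $e$ whose vertex set meets $[j]$ in $I$. Faces of $e$ not containing $I$ have $\ell_u=0$, by induction. For a face $u$ of $e$ containing $I$, symmetry and (17) give
$$\mathbb E\Big[\ell_u\,c\frac{\partial\Psi_e}{\partial\ell_u}\Big]=\mathbb E\big[\ell_u(\theta_u+\tfrac12)\,c(\bar A_u-\bar B_u)\big]=\mathbb E[\ell_u\Gamma(\theta_u)],$$
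where the last step is (16). Thus the left side of (18) has mean zero, and $\theta_u=t$ for all faces of $e$.

By (17), $\langle\prod_{u\in P}\tau_u\rangle=t^{|P|}$. The limit in (15) is therefore $1/z$, by (7). ∎

### 8.2 The ratios to all orders

Define a symmetric function by $g^{(N)}(S)=z^{-|S|}Z(S)/Z(\emptyset)$ for $|S|\le2L$, and $g^{(N)}(S)=0$ otherwise.

**Proposition 8.2.** There are symmetric functions $g_0=1,g_1,g_2,\dots$, smooth in $(c,y)$, such that for all $m$ and all $\varepsilon>0$,
$$\Big\|g^{(N)}-\sum_{i=0}^mg_iN^{-i}\Big\|_\varepsilon=O(N^{-m-1}).$$
For $m\ge1$, the function $g_m$ is the unique symmetric function with all these norms finite that satisfies
$$\mathcal L_0g_m=-\sum_{i=1}^m\mathcal L_ig_{m-i},\qquad g_m(\emptyset)=0. \tag{19}$$

*Proof.* By Proposition 8.1, $\|g^{(N)}\|_\varepsilon=O(1)$ for every $\varepsilon>0$.

Let $|S|\le L$ in (6). Clusters with $|F|>L$ or with a large component contribute a negligible multiple of $Z(S)$, by Lemma 4.1. Every other cluster has size polynomial in $L$. Among these, the clusters with $b>L/r$ are negligible by Proposition 8.1 and Lemma 6.1. The remaining clusters have $|T|\le L$, so $\varphi(s)=y^s$ wherever it occurs. Grouping them by type and using (9) and (10), we obtain
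$$\Big\|\sum_{i=0}^mN^{-i}\mathcal L_ig^{(N)}\Big\|_\varepsilon=O(N^{-m-1}). \tag{20}$$
Sets with $|S|>L$ contribute negligibly to this norm, by (11) with a smaller $\varepsilon$.

The case $m=0$ follows from (20), (13) and $\mathcal L_01=0$. Suppose the proposition holds below $m$, and put $R_N=N^m(g^{(N)}-\sum_{i<m}g_iN^{-i})$. By (11), (20) and the induction hypothesis,
$$\mathcal L_0R_N=-\sum_{i=1}^m\mathcal L_ig_{m-i}+O(1/N)$$
in every norm. By (13), $\|R_N-R_{N'}\|_\varepsilon=O(1/N)$ for $N'>N$. The limit $g_m$ satisfies (19) and the error bound, and it is unique by (13).

For smoothness, suppose $\mathcal L_0g=f$ and $g(\emptyset)=0$, with $f$ smooth in the parameters. Subtracting the equations at two parameter values and using (13) shows first that $g$ is Lipschitz, and then that its difference quotients converge. The derivative satisfies $\mathcal L_0g'=f'-\mathcal L_0'g$, so the argument can be repeated. ∎

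**Corollary 8.3.** There are smooth functions $F_i(c,y)$ such that, for every $m$,
$$\frac1n\ln Z(\emptyset)=\sum_{i=0}^mF_i(c,y)N^{-i}+O(N^{-m-1}).$$
For $y>0$ we have $F_0=t\ln(t/y)-(1+t)\ln(1+t)+c\psi_r/r$.

*Proof.* At $y=0$, the left side is $(D/r)\ln(1+c/D)$. Differentiating the component weights gives
$$\frac{\partial}{\partial y}\frac{\ln Z(\emptyset)}n=-\frac{Z(\emptyset;\{v\})}{yZ(\emptyset)}. \tag{21}$$
Up to a negligible error, the quotient on the right is the sum of $w^by^{|T|-1}z^{|T|}g^{(N)}(T)$ over clusters with $W\subseteq T$ and $b\le L/r$. The bounds of Section 6 apply equally to these weights. By Proposition 8.2, the sum has a uniform expansion with smooth coefficients and leading term $t/y$. Integrate over $y$.

The stated expression for $F_0$ is stationary in $t$, so its derivative in $y$ is $-t/y$. It tends to $c/r$ as $y\to0$, as required. ∎

*Computing the coefficients.* Equation (19) reduces to a finite linear system. Say that a function has degree at most $d$ if it is a linear combination of the indicators $\mathbf 1_{Q\subseteq S}$ with $|Q|\le d$. Expand the condition that a cluster avoids $S$ by inclusion–exclusion. At order $N^{-i}$, only subsets of $S$ with at most $i$ vertices outside $v$ contribute. Hence $\mathcal L_i$ raises the degree by at most $\binom{j+i}j$.

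If the right side of (19) has degree at most $d$, then $\mathcal L_0$ annihilates each difference of $g_m$ of order $d+1$. Such a difference is constant by Lemma 7.1, so $g_m$ has degree at most $d+1$. By symmetry, $g_m(S)$ is a linear combination of finitely many subhypergraph counts of $S$. The equations (19) with $|S|\le d+1$ determine the combination, and their entries are explicit, exponentially convergent series.

### 8.3 The second coefficient

Define $\mu$ and $\nu$ from $c$ and $t$ as in Section 2. Since $h\le r-1$, we have $\mu<1$ by (8).

**Lemma 8.4.** The function $F_1(c,y)$ equals the right side of (2).

*Proof.* Assume $c,y>0$, and put $s=j+1$ and $q=1/(1-\mu)$. Call two faces *adjacent* if they share $j-1$ vertices.

*Finding $g_1$.* In a tree chosen according to the weights in (7), each face has a Poisson number of child edges, with mean $ct^{r-1}$. If $\rho$ is a $(j-1)$-subset of the root, the expected number of faces containing $\rho$ is therefore $q$. In the random cluster defining $T_v$, we have $\mathbb E|F|=c\psi_r$. The expected number of faces of $W\cap T_v$ containing a given $(j-1)$-set $\rho\subset v$ is $hct\psi_{r-1}=\mu+\nu$. The expected number in $T_v-v$ is thus $q'=(\mu+\nu)q$.

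Let $\pi(S)$ count adjacent pairs in $S$. Let $\pi'(S)=\sum_U(S_U-1)_+$, where $U$ ranges over $s$-sets of vertices and $S_U$ counts the faces of $S$ inside $U$. Put $\Delta=\nabla\pi(S,v)$ and $\Delta'=\nabla\pi'(S,v)$.

At order $1/N$, a cluster meets $S$ through one new vertex coinciding with a vertex of $S$. Distinguishing whether this vertex is introduced by $F$ or by $G_0$ gives the first identity below. The other two follow from the definition of $q'$. Up to terms independent of $S$,
$$\mathcal L_11=-hc\psi_r\Delta'-\mu q'\Delta,\qquad\mathcal L_0\pi=(1+q')\Delta,\qquad\mathcal L_0\pi'=\Delta'+q'\Delta.$$
Also $\mathcal L_0|S|$ is a positive constant. Uniqueness in (19) now gives $g_1=\alpha|S|+\beta\pi+\gamma\pi'$ for some $\alpha$, where
$$\gamma=hc\psi_r=\mu+\frac{(1+t)(\mu+\nu)}t,\qquad\beta=-\frac{(1+t)(\mu+\nu)^2}{t(1+\nu)}.$$

*Adding an edge.* Fix an edge $e$, and let $Y=Z(\emptyset)^{-1}\sum_Gw^{|G|}\omega(G\cup\{e\})$. Then
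$$\frac\partial{\partial c}\frac{\ln Z(\emptyset)}n=\frac Y{r(1+w)}. \tag{22}$$
Up to a negligible multiple of $Z(\emptyset)$, the product $YZ(\emptyset)$ is the part of (5), for $S=\emptyset$ and $P=e$, from markings that omit some face of $e$. It has an expansion by types, as before.

Let $\tilde t=Z(\emptyset;\{v\})/Z(\emptyset)$. For a set $Q$ of faces of $e$, we claim that
$$\frac{Z(\emptyset;Q)}{Z(\emptyset)\,\tilde t^{|Q|}}=1+\frac1N\sum_{U}\Big(\gamma(Q_U-1)_+-\mu Q_U\mathbf 1_{Q_U\ge2}+\eta\binom{Q_U}2\Big)+O(N^{-2}), \tag{23}$$
where $U$ ranges over the $s$-sets of vertices of $e$, and
$$\eta=\beta q^2+(\gamma-1)(q^2-1)+2\mu=\frac1t\Big(\frac{\mu^2}{1-\mu}-\frac{(1+t)\nu^2}{1+\nu}\Big).$$
Indeed, grow independent trees from the faces of $Q$. The cross terms in $g_1$ contribute $\gamma(Q_U-1)_+$ for each $U$, and $\beta q^2+\gamma(q^2-1)$ for each adjacent pair of roots. We must subtract the probability that two trees share a face. When $Q_U\ge2$, an edge at a root inside $U$ contains $U$ with probability $\mu Q_U/N$, to first order. All other overlaps contribute $(q^2-1-2\mu)/N$ for each adjacent pair. This proves (23).

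The sum of $Z(\emptyset;Q)/Z(\emptyset)$ over $Q\ne e$ exceeds $Y$, because a component may contain $i\ge2$ faces of $e$. To first order, the excess is the weight of such a component times $(i-1)(1+t)^{r-i}+t^{r-i}$. Two kinds occur at order $1/N$. For each $U$, components with an edge containing $U$ have $i=s$ and total weight $t\mu/N$. For each adjacent pair, the other components containing the pair have $i=2$ and total weight $t(q-1-\mu)/N$.

Over $Q\ne e$, the sums of $t^{|Q|}$, $Q_Ut^{|Q|}$ and $\binom{Q_U}2t^{|Q|}$ are $\psi_r$, $st\psi_{r-1}$ and $\binom s2t^2\psi_{r-2}$. The terms of the first sum with $Q_U=0$ and $Q_U=1$ total $(1+t)^{r-s}$ and $st(1+t)^{r-s}$. There are $rh/s$ sets $U$. Collecting terms gives
$$Y=(1+\tilde t)^r-\tilde t^{\,r}+\frac{rh}{sN}\,E+O(N^{-2}),$$
where
$$E=hc\big(st(1+t)\psi_{r-1}^2-\psi_r^2+\psi_{2r-s}\big)-\binom s2\frac1{hc}\Big(\frac{2\mu^3}{1-\mu}+\frac{\nu^3}{1+\nu}\Big).$$

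*Integration.* By (21), $\tilde t=t-y\,\partial_yF_1/N+O(N^{-2})$. The terms of order $1/N$ in (22) therefore give
$$\partial_cF_1+y\psi_{r-1}\partial_yF_1=\frac hsE-\mathbf 1_{h=1}\frac{c\psi_r}r.$$
When $h=1$ we have $s=r$, and the last term cancels the term of $E$ containing $\psi_{2r-s}$. The left side is the derivative of $F_1$ along the curve $y=te^{c\psi_{r-1}}/(1+t)$, on which $t$ is constant and $\mu,\nu$ are proportional to $c$. At $c=0$ we have $Z(\emptyset)=(1-y)^n$, so $F_1=0$. Integrating along the curve gives (2). ∎

## 9 Combining the estimates

Let $y=1$ and let $c$ lie in a compact subset of $(0,\infty)$. Choose a hypergraph $G$ on $V$ with probability $w^{|G|}\omega(G)/Z(\emptyset)$.

**Lemma 9.1.** The probability that $G$ is not $j$-connected is negligible. Moreover, for $|\vartheta|\le\pi$,
$$\big|\mathbb E\,e^{\mathrm i\vartheta|G|}\big|\le e^{-\Omega(n\vartheta^2)}+e^{-\Omega(L)}.$$

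*Proof.* Fix a small $\varepsilon>0$. Colour the edges of $G$ independently red, green or blue, with probabilities $\varepsilon/2$, $\varepsilon/2$ and $1-\varepsilon$. Call a face *loose* if its blue component has at most $L$ faces.

Let $G_0$ be a hypergraph on $T$, with $|T|\le\sqrt N$. Consider the event that $G_0\subseteq G$, and that the other edges of $G$ meeting $T$ are not blue and number at least $a$. Sum over the set $F$ of those edges. By Lemma 4.1(b) and Proposition 8.1, the event has probability at most
$$w^{|G_0|}\sum_{|F|\ge a}(\varepsilon wK_0^r)^{|F|}\frac{Z(T)}{Z(\emptyset)}\le\varepsilon^{a/2}w^{|G_0|}\big((z+o(1))e^{C\sqrt\varepsilon}\big)^{|T|}. \tag{24}$$
For small $\varepsilon$, Lemma 6.1 applies to these weights. We show that each of the following statements fails with negligible probability.

(i) *Each $(j-1)$-set lies in at most $N/(4r)$ loose faces.* Count the $L$-tuples of loose faces that contain a given $(j-1)$-set and lie in distinct blue components. Each such component meets a non-blue edge, since $G$ has no component with at most $L$ faces. By (24) with $a=L/r$, the expected count is at most $(CN\varepsilon^{1/(2r)})^L$. If (i) fails at this set, the count is at least $(N/(4r)-L^2)^L$. Markov's inequality and a union bound give the assertion.

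(ii) *Each component of $G$ contains a face that is not loose.* Otherwise, start with a blue component inside an offending component. Repeatedly add an outgoing edge of $G$ and the blue components of its faces, until more than $L$ faces are reached. This produces a connected $(T,G_0)$ with $L<|T|\le rL$ for which the event in (24) holds with $a=0$. By Lemma 6.1, the total probability is at most $ne^{-\Omega(L)}$.

(iii) *All faces that are not loose lie in one component of the blue and red edges.* Condition on blue edges satisfying (i). The other edges are absent, green or red according to a product measure with odds $1:\varepsilon w/2:\varepsilon w/2$, reweighted by $\omega$. Order the three states in this way. Both $\omega$ and (iii) are increasing, so by Harris's inequality it suffices to prove (iii) for the product measure.

Let $A$ be a union of $i\ge1$ blue components, each with more than $L$ faces, and suppose $|A|\le n/2$. The adjacency graph on faces is a Johnson graph, whose Laplacian has spectral gap $N$. At least $N|A|/2$ adjacent pairs therefore leave $A$. By (i), at least $N|A|/4$ of them end at faces that are not loose. These pairs lie in at least $|A|D/(4r^2)$ edges, none of them blue. The probability that none is red is $e^{-\Omega(iL)}$. Summing over the at most $n^i$ choices of $A$, and over $i$, proves (iii).

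Statements (ii) and (iii) imply that $G$ is $j$-connected.

By Corollary 8.3, $\mathbb E\,2^{|G|}=e^{O(n)}$, so $|G|\le K/8$ except with negligible probability. When this bound, (i) and (iii) hold, at least $K/2$ edges lie inside one blue–red component and are neither blue nor red. Condition on the blue and red edges, and on the green edges outside this collection. Edges of the collection do not affect $\omega$, so they are green independently with odds $\varepsilon w/2$. Their number is binomial with variance $\Omega(n)$, which gives the bound on the characteristic function. ∎

*Proof of Theorem 2.2.* Every $j$-connected hypergraph has $\omega=1-\varphi(n)$, and $\varphi(n)$ is negligible. By Lemma 9.1, the required probability is $(1-p)^KZ(\emptyset)(1+O(e^{-\Omega(L)}))$. Apply Corollary 8.3 and Lemma 8.4, with $F_i(c)=F_i(c,1)$. ∎

*Proof of Theorem 2.1.* Put $\tilde F(c)=\sum_{i=0}^jF_i(c)N^{-i}$. With $\lambda=\ln(1+1/t)$, stationarity in $t$ gives $cF_0'(c)=c\psi_r/r$, which is the left side of (1) divided by $r$. Differentiating $\ln(1+1/t)=c\psi_{r-1}$ shows that $d\lambda/dc>0$ and that $c(cF_0')'=\sigma^2$. In particular, $\sigma^2>0$.

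By the implicit function theorem, the equation $c_N\tilde F'(c_N)=x$ has a solution $c_N$ that is smooth in $(x,1/N)$. At $1/N=0$ it equals the $c$ of Section 2. Use $c_N$ to define $G$. We may pass to a subsequence along which $x$ converges. For each real $s$, Corollary 8.3 gives
$$\ln\mathbb E\,e^{s(|G|-M)/\sqrt n}=n\tilde F(c_Ne^{s/\sqrt n})-n\tilde F(c_N)-\frac{sM}{\sqrt n}+o(1)=\frac{\sigma^2s^2}2+o(1).$$
Thus $(|G|-M)/\sqrt n$ is asymptotically normal with variance $\sigma^2$. By Fourier inversion, Lemma 9.1 and dominated convergence,
$$\mathbb P(|G|=M)\sim(2\pi\sigma^2n)^{-1/2}.$$
By Lemma 9.1 again, the same estimate holds if we also require $G$ to be $j$-connected. Therefore
$$C(N,M)\sim\frac{Z(\emptyset)\,w^{-M}}{\sqrt{2\pi\sigma^2n}}\sim\frac{D^M}{\sqrt{2\pi\sigma^2n}}\exp\big(n(\tilde F(c_N)-x\ln c_N)\big).$$
Define $a_i(x)$ as the Taylor coefficients of $\tilde F(c_N)-x\ln c_N$ in $1/N$. Truncation after $N^{-j}$ changes the exponent by $O(1/N)$. Since this expression is stationary in $c_N$, we have $a_0=F_0(c)-x\ln c$ and $a_1=F_1(c)$. ∎

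## Glossary

| Symbol | Meaning |
|---|---|
| $N$, $M$ | numbers of vertices and edges |
| $n$, $K$ | numbers of faces and of possible edges |
| $r$, $D$, $h$ | faces in an edge, possible edges at a face, and $k-j$ |
| $x$ | $M/n$ |
| $w$, $1-\varphi$ | weights of an edge and of a component |
| $Z(S)$ | total weight of the hypergraphs on $V\setminus S$ |
| $Z^*(S;P)$, $Z(S;P)$ | sums over markings of $P$, see (5) |
| $t$, $z$ | tree generating function and limiting ratio, see (7) |
| $\psi_i$ | $(1+t)^i-t^i$ |
| $T_v$ | face set $T$ of the random cluster of deficiency zero |
| $\mathcal L_i$ | operator of order $N^{-i}$ arising from (6) |

## References

1. M. Behrisch, A. Coja-Oghlan and M. Kang, The asymptotic number of connected $d$-uniform hypergraphs, *Combin. Probab. Comput.* 23 (2014); corrigendum, 24 (2015).
2.E. A. Bender, E. R. Canfield and B. D. McKay, The asymptotic number of labeled connected graphs with a given number of vertices and edges, *Random Structures Algorithms* 1 (1990).
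3. B. Bollobás and O. Riordan, Counting connected hypergraphs via the probabilistic method, arXiv:1404.5887.
4. B. Bollobás and O. Riordan, Counting dense connected hypergraphs via the probabilistic method, arXiv:1511.04739.
5. G. Borot and A. Guionnet, Asymptotic expansion of $\beta$ matrix models in the one-cut regime, *Comm. Math. Phys.* 317 (2013).
6. G. Choquet and J. Deny, Sur l'équation de convolution $\mu=\mu*\sigma$, *C. R. Acad. Sci. Paris* 250 (1960).
7. O. Cooley, W. Fang, N. Del Giudice and M. Kang, Subcritical random hypergraphs, high-order components, and hypertrees, arXiv:1810.08107.
8. O. Cooley, M. Kang and C. Koch, Threshold and hitting time for high-order connectivity in random hypergraphs, arXiv:1502.07289.
9. O. Cooley, M. Kang and C. Koch, The size of the giant component in random hypergraphs: a short proof, arXiv:1803.02809.
10. O. Cooley, M. Kang and Y. Person, Largest components in random hypergraphs, arXiv:1412.6366.
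11. M. Karoński and T. Łuczak, The number of connected sparsely edged uniform hypergraphs, *Discrete Math.* 171 (1997).
12. A. Liebenau and N. Wormald, Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph, *J. Eur. Math. Soc.* 26 (2024).
13. B. Pittel and N. Wormald, Counting connected graphs inside-out, *J. Combin. Theory Ser. B* 93 (2005).
14. D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969.
15. C. M. Sato and N. Wormald, Asymptotic enumeration of sparse connected 3-uniform hypergraphs, arXiv:1401.7381.
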